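# The G-signature theorem on Witt spaces with arbitrary fixed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banagl, Leichtnam and Piazza extended the Atiyah–Singer G-signature formula to Witt spaces whose fixed set has a normal vector bundle with an invariant complex structure. We prove a fixed point formula with no hypothesis on the fixed set. For elements of finite order, the local terms are given by signatures of explicit self-dual complexes, and arbitrary self-dual coefficients are allowed. For compact groups, the local terms are rational functions of the group element. We deduce a characteristic class formula for singular normal cone bundles with compact structure group. The vector bundle case recovers the earlier theorem without its auxiliary hypotheses.

## 1. Introduction

Unless stated otherwise, a *Witt space* is an oriented Thom–Mather pseudomanifold satisfying the Witt condition. Group actions preserve orientations, strata and control data. If a compact Lie group acts on a closed even-dimensional Witt space $X$, the intersection form on middle intersection cohomology defines the numbers $\operatorname{Sign}(g,X)$.

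### 1.1. Known results

The main theorem of Banagl–Leichtnam–Piazza [BLP] assumes the following.

1. Each component $F$ of $X^g$ has a neighbourhood equivariantly stratified diffeomorphic to a Thom–Mather vector bundle $E\to F$ (*strong normal non-singularity*).
2. The $(-1)$-eigenbundle of $g$ in $E$ has an invariant complex structure.
3. $X$ has the equivariant homotopy type of a finite equivariant CW complex.

Its conclusion is the formula of Atiyah and Singer [AS]:

$$\operatorname{Sign}(g,X)=\sum_F\Big\langle \prod_j\coth\big(x_j+\tfrac{i\theta_j}{2}\big),\,L_*(F)\Big\rangle .\tag{1.1}$$

Here the $x_j$ are the Chern roots of $E$, the $e^{i\theta_j}$ are the corresponding eigenvalues, and $L_*$ is the Goresky–MacPherson–Siegel class [GM, Si]. We use the normalization of [HZ]. The one in [BLP] moves powers of $2$ into $L_*$, and has a sign $(-1)^{\operatorname{rk}_{\mathbb C}E}$ that can be absorbed into the orientation of $F$.

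Without hypothesis 1, local contributions are known to exist abstractly.

- For finite groups, Cappell–Shaneson–Weinberger [CSW] indicated the construction of a class in $KO^G_*(X)[\frac12]$ and a corresponding G-signature theorem.
- Localization in analytic K-homology is proved in [BLP, Prop. 6.6].
- Banagl [Ba] constructed equivariant L-classes for finite groups. Aligholi [Al] identified them with the localized Chern character of the signature operator, so they come from $H_*(X^g;\mathbb C)$.

As noted in [Al], the explicit evaluation in [BLP] is available only under normal non-singularity. For algebraic actions there is a parallel Hodge-theoretic theory [CMSS].

### 1.2. New results

Our formula uses one elementary sheaf. Let $\lambda\ne1$ be a root of unity of order $n$, and let $g$ act on $\mathbb C_\lambda=\mathbb C$ by $\lambda$. Let $H_\lambda=\mathbb C^2$, with hermitian form $|a|^2-|b|^2$ and $g=\operatorname{diag}(1,\lambda)$. Let $\beta_\lambda$ be the subsheaf of the constant sheaf $H_\lambda$ on the closed unit disc with stalks

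$$(\beta_\lambda)_z=\begin{cases}H_\lambda,&|z|<1,\\ \mathbb C\cdot(1,\zeta),& z=\zeta e^{i\theta},\ \ \zeta^n=1,\ \ 0<\theta<2\pi/n,\\ 0,& z^n=1,\end{cases}$$

extended by zero to $\mathbb C_\lambda$.

For $V=\mathbb C_{\lambda_1}\oplus\dots\oplus\mathbb C_{\lambda_r}$ with all $\lambda_j\neq1$, put

$$\beta_V=\beta_{\lambda_1}\boxtimes\dots\boxtimes\beta_{\lambda_r},\qquad \det(1-g|V)=\prod_j(1-\lambda_j).$$

The support of $\beta_V$ is the closed unit polydisc $\Delta_V$. Its *faces* are the products of the open discs, open arcs and points appearing above. A map to $V$ is *transverse* if its restriction to every stratum is transverse to every face.

Controlled maps and hermitian (Verdier self-dual) complexes are recalled in §2. The main example is $\mathcal A=IC_X$ on a Witt space, for which $\operatorname{Sign}(g;\mathcal A)=\operatorname{Sign}(g,X)$.

**Theorem A (arbitrary fixed sets).** *Let $g$ generate a finite group acting on a compact Thom–Mather space $X$. Let $\mathcal A$ be an equivariant constructible hermitian complex of dimension $2m$. Write $X^g$ as a finite disjoint union of closed sets $F$.*

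*Each $F$ has arbitrarily small invariant open neighbourhoods $U$, with $U^g=F$, that carry a transverse equivariant controlled map $f:U\to V$ with $f^{-1}(\Delta_V)$ compact. The number*

$$\sigma(g,F)=\frac{\operatorname{Sign}(g;\mathcal A\otimes f^*\beta_V)}{\det(1-g|V)}$$

*is independent of $U$, $V$ and $f$, and*

$$\operatorname{Sign}(g;\mathcal A)=\sum_F\sigma(g,F).$$

We also write $\sigma(g,U)$ for $\sigma(g,U^g)$.

For subanalytic actions, the formula can be expressed by ordinary signatures of complexes on the fixed set itself. This includes simplicial actions on finite polyhedra and linear actions on projective varieties.

**Theorem B (formula on the fixed set).** *Let $g$ be a linear map of finite order on $\mathbb R^N$, and let $X\subset\mathbb R^N$ be compact, invariant and subanalytic. Let $\mathcal A$ be an equivariant $\mathbb R$-constructible hermitian complex of dimension $2m$ on $X$.*

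*(i) Let $f:\mathbb R^N\to V$ be an equivariant real linear map with kernel $(\mathbb R^N)^g$. For $a\in(\mathbb C^*)^r$, define $f_a:X\times(0,\infty)\to V$ by $f_a(x,t)=af(x)/t$. Let $p:X\times(0,\infty)\to X$ be the projection and $j$ the inclusion into $X\times[0,\infty)$. For almost every $a$,*

$$\Phi=\big(Rj_*(p^*\mathcal A\otimes f_a^*\beta_V)\big)\big|_{X\times0}$$

*is an $\mathbb R$-constructible hermitian complex supported on $X^g$. If $\Phi_\zeta$ is its summand on which $g$ acts by $\zeta$, then*

$$\operatorname{Sign}(g;\mathcal A)=\frac1{\det(1-g|V)}\sum_\zeta\zeta\,\operatorname{Sign}(X^g;\Phi_\zeta).$$

*(ii) Suppose $g^2=1$. For almost every linear form $\ell$ with $\ell\circ g=-\ell$, the complex of real vanishing cycles $\varphi=(R\Gamma_{\{\ell\ge0\}}\mathcal A)|_{\{\ell=0\}}$ is a hermitian complex supported on $X^g$, and*

$$\operatorname{Sign}(g;\mathcal A)=\operatorname{Sign}(X^g;\varphi).$$

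For a manifold with constant coefficients, $\varphi$ is supported on the zeros of the section $d\ell$ of the conormal bundle of $X^g$. Thus (ii) is the singular counterpart of Hirzebruch's formula $\operatorname{Sign}(g,X)=\operatorname{Sign}(X^g\cdot X^g)$ [AS, Prop. 6.15].

In the remaining statements, $\mathcal A=IC$.

**Theorem C (compact groups).** *Let a compact abelian Lie group $G$ act on a closed even-dimensional Witt space $X$. Let $U$ be invariant and open, and suppose $g\in G$ has no fixed point on its frontier $\partial U$. Then there are virtual characters $\chi,\psi$ of $G$, with $\psi(g)\neq0$, such that*

$$\sigma(h,U)=\chi(h)/\psi(h)$$

*for every $h$ of finite order with $\psi(h)\ne0$.*

*Consequently $\sigma$ extends by continuity to elements of infinite order. The formula $\operatorname{Sign}(g,X)=\sum_F\sigma(g,F)$ then holds for every element of every compact Lie group acting on $X$, and $\sigma(g,F)$ depends only on the germ of the action along $F$.*

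Now let $K$ be a compact Lie group with maximal torus $T=(S^1)^l$, and let $\gamma\in K$ be central. Let $Y$ be an invariant open subset of a closed even-dimensional Witt $K$-space $\widehat Y$, with no $\gamma$-fixed point on $\partial Y$. The basic example is the open cone $Y=cZ$ inside the suspension of a closed odd-dimensional Witt $K$-space $Z$ with $Z^\gamma=\emptyset$. By Theorem C,

$$\phi(x_1,\dots,x_l)=\sigma\big(\gamma\cdot(e^{2x_1},\dots,e^{2x_l}),\,Y\big),\tag{1.2}$$

defined for small imaginary $x$, extends holomorphically near $0$.

**Theorem D (singular normal bundles).** *The Taylor series of $\phi$ is the restriction to $BT$ of a unique class $\rho_{\gamma,Y}\in\prod_kH^{2k}(BK;\mathbb C)$.*

*Let $g$ belong to a compact Lie group acting on a closed even-dimensional Witt space, and let $F$ be open and closed in its fixed set. Suppose an invariant neighbourhood $U$ with $U^g=F$ is isomorphic, as an oriented controlled space, to $P\times_KY$. Here $P$ is a controlled principal $K$-bundle over a closed Witt space $B$, and $g$ acts by $\gamma$ on the fibres. Then*

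$$\sigma(g,F)=\big\langle\rho_{\gamma,Y}(P),\,L_*(B)\big\rangle .$$

The base and the fibre may both be singular, and $F$ need not be a pseudomanifold.

**Corollary E.** *Formula (1.1) holds under hypothesis 1 alone. The factor of the real $(-1)$-eigenbundle $E_\pi$ is $e(E_\pi)L(E_\pi)^{-1}$. If $E_\pi$ is not orientable, the term of $F$ is half the corresponding number on the orientation double cover of $E_\pi$.*

What is new is the evaluation of the local terms, and the extension to general self-dual coefficients. For a completely arbitrary fixed set, the evaluation is by signatures of explicit complexes. Our cohomological formula needs the bundle structure of Theorem D.

### 1.3. Sources of the ideas

The sheaf $\beta_V$ plays the role of the Bott class in Atiyah–Segal localization [ASe]. Sheaves on polygons with Lagrangian boundary conditions appear in T. Thomas's description of the Maslov index [Th]. Closing up a multiple of the fixed data goes back to [CF] and [AS, §7]. The bordism argument in §6 is in the spirit of Sullivan, [CW] and [BCS]. For smooth links, related rationality and comparison theorems for eta invariants are due to Goette [Go] and Liu–Ma [LM].

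## 2. Preliminaries

### 2.1. Controlled spaces

All spaces are locally compact, second countable and finite-dimensional. Consider a Thom–Mather space with retractions $\pi_S$. A continuous function $u$ is *controlled* if it is smooth on strata and $u\circ\pi_S=u$ near each point of each stratum $S$. We use two standard facts [Ma, Ve].

**(C1)** Controlled functions form a sheaf, closed under composition with smooth functions of several variables. Controlled partitions of unity exist.

**(C2)** Each $x\in S$ has a distinguished neighbourhood $O\times cZ$, with $O$ open in $S$, in which every controlled germ at $x$ is pulled back from a smooth germ on $O$.

Product control data need not satisfy the Thom–Mather axioms [ABP], so we use a slightly larger class. A *controlled space* is a topologically stratified space with smooth strata, together with a sheaf of continuous, stratumwise smooth functions satisfying (C1) and (C2). Isomorphisms are required to preserve all this structure. A map to a manifold is controlled if its local coordinates are.

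Products of controlled spaces are controlled: take the functions that are locally smooth functions of controlled functions on the factors. By (C2), the preimage of a submanifold under a stratumwise transverse controlled map is a controlled space with the same links. Both operations preserve the Witt condition; for products see [Fr, Ch. 9]. A principal bundle is *controlled* if its transition functions are.

### 2.2. Hermitian complexes

Sheaves have complex coefficients, and $\omega_X$ is the dualizing complex. Let $g$ generate a finite cyclic group $\Gamma$ acting on $X$.

A *hermitian complex of dimension $d$* is a bounded, cohomologically constructible, equivariant complex $\mathcal A$ with an equivariant pairing

$$\mathcal A\otimes\overline{\mathcal A}\to\omega_X[-d]$$

that is graded hermitian symmetric and perfect. Perfect means that it identifies $\overline{\mathcal A}$ with the shifted Verdier dual of $\mathcal A$. On a controlled space, *constructible* means constructible with respect to the given strata.

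On a Witt space, $IC_X$ is such a complex, normalized to be $\mathbb C$ in degree $0$ on the regular part. Moreover $IC_{X\times X'}=IC_X\boxtimes IC_{X'}$. See [Bo, KS] for the sheaf theory.

Suppose $\mathcal A$ has compact support and $d=2m$. Then $H^m(X;\mathcal A)$ is finite-dimensional and has a nondegenerate $(-1)^m$-hermitian form. For odd $m$, multiply the form by a fixed square root of $-1$. Choose an invariant decomposition $H^+\oplus H^-$ into orthogonal positive and negative definite subspaces, and set

$$\operatorname{Sign}(g;\mathcal A)=\operatorname{tr}(g|H^+)-\operatorname{tr}(g|H^-).$$

We write $\operatorname{Sign}(X;\mathcal A)$ for the ordinary signature. For odd $d$ we set the signature equal to $0$. By the Künneth formula, it is multiplicative under $\boxtimes$.

We choose the square root so that the classical formula for a periodic map of a closed surface, with isolated fixed points of rotation numbers $\lambda_p$, reads as in [AS, HZ]:

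$$\operatorname{Sign}(g,\Sigma)=\sum_p\frac{\lambda_p+1}{\lambda_p-1}.\tag{2.1}$$

The next lemma is the usual bordism invariance.

**Lemma 2.1.** *Let $\Gamma$ act on $W$. Let $i:\partial W\to W$ be a closed invariant subspace with an equivariant collar, and let $j:W^\circ\to W$ be its complement. Let $\mathcal B$ be hermitian of dimension $2m+1$ on $W^\circ$, with support relatively compact in $W$. Suppose $j_!\mathcal B$ and $\partial\mathcal B=i^*Rj_*\mathcal B$ are cohomologically constructible. Then $\partial\mathcal B$ is hermitian of dimension $2m$, and $\operatorname{Sign}(g;\partial\mathcal B)=0$.*

*Proof.* On the collar, $Rj_*\omega_{W^\circ}[-2m-1]$ is the pull-back of $\omega_{\partial W}[-2m]$. Hence the pairing extends to $Rj_*\mathcal B$ and restricts to a hermitian pairing on $\partial\mathcal B$.

We have $\omega_W=j_!\omega_{W^\circ}$. By Verdier duality, the induced pairing $j_!\mathcal B\otimes Rj_*\overline{\mathcal B}\to\omega_W[-2m-1]$ is perfect. These pairings map the triangle

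$$j_!\mathcal B\to Rj_*\mathcal B\to i_*\partial\mathcal B\to$$

to its shifted conjugate dual. Two of the three maps are isomorphisms, so the boundary pairing is perfect.

In the exact sequence

$$H^m(W;Rj_*\mathcal B)\to H^m(\partial W;\partial\mathcal B)\to H^{m+1}(W;j_!\mathcal B),$$

the second map is, up to sign, adjoint to the first. The image of the first map is therefore an invariant subspace equal to its orthogonal complement. It projects isomorphically onto both $H^+$ and $H^-$, so these representations are isomorphic. ∎

For $W=X\times[0,1]$ the two ends occur with opposite signs, so the lemma says that their signatures agree.

## 3. Proof of Theorem A

**Lemma 3.1.** *The sheaf $\beta_V$ is equivariant. The forms on the $H_{\lambda_j}$ define a hermitian pairing $\beta_V\otimes\overline{\beta_V}\to\mathbb C_V$ that induces $\overline{\beta_V}\cong R\mathcal Hom(\beta_V,\mathbb C_V)$. The stalk $H_V$ at $0$ has $g$-signature $\det(1-g|V)$.*

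*Proof.* By taking external products, it suffices to treat $\beta_\lambda$. Write $D$ for the open disc, $e_\zeta$ for the open arc starting at $\zeta$, and $\Lambda_\zeta=\mathbb C(1,\zeta)$. Then $ge_\zeta=e_{\lambda\zeta}$ and $g\Lambda_\zeta=\Lambda_{\lambda\zeta}$, which gives equivariance. The $g$-signature of $H_\lambda$ is $1-\lambda$.

Each $\Lambda_\zeta$ is isotropic. So the stalkwise pairing vanishes on the circle and takes values in $\mathbb C_D$, a subsheaf of the constant sheaf on $\mathbb C$.

Perfectness is local, and is clear off the circle. Two distinct isotropic lines span $H_\lambda$ and pair nondegenerately with each other. Near a point of $e_\zeta$, choose an isotropic line $\Lambda'\neq\Lambda_\zeta$. Then

$$\beta_\lambda=(\Lambda_\zeta)_{\overline D}\oplus\Lambda'_D .$$

The constant sheaves on a closed half-plane and on its interior are dual under $R\mathcal Hom(-,\mathbb C)$.

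Near a common endpoint of adjacent arcs $e_\zeta$ and $e_{\zeta'}$, we have $\zeta\neq\zeta'$ and

$$\beta_\lambda=(\Lambda_\zeta)_{D\cup e_\zeta}\oplus(\Lambda_{\zeta'})_{D\cup e_{\zeta'}} .$$

A local homeomorphism carries these two sets to $[0,\infty)\times(0,\infty)$ and $(0,\infty)\times[0,\infty)$. Their constant sheaves are again dual. In both cases the pairing is the one that interchanges the two summands. ∎

**Lemma 3.2.** *Let $\mathcal A$ be constructible and hermitian of dimension $d$ on a controlled space $U$. If $f:U\to V$ is equivariant, controlled and transverse, then $\mathcal A\otimes f^*\beta_V$, with the product pairing, is hermitian of dimension $d$.*

*Proof.* Equivariance and symmetry are clear, and the rest is local. Suppose $f(x)$ lies in a face of codimension $k$. Near $f(x)$, the face is the zero set of a submersion $w$ to $\mathbb R^k$ such that $\beta_V=w^*\beta'$, where $\beta'$ is a constructible sheaf with a perfect pairing.

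By transversality, $w\circ f$ is a submersion on the stratum at $x$. By (C2), a neighbourhood of $x$ is a stratified product $\mathbb R^k\times U_1$ on which $w\circ f$ is the first projection. There $\mathcal A$ and its pairing are pulled back from a complex $\mathcal A_1$ on $U_1$. Hence

$$\mathcal A\otimes f^*\beta_V=\beta'\boxtimes\mathcal A_1 .$$

This is cohomologically constructible. Its pairing is perfect because duality commutes with external products of such complexes [KS, §3.4]. ∎

Fix $(U,\mathcal A)$ with $U^g$ compact. A *cutoff* is an equivariant controlled map $f:U'\to V$, defined on an invariant open set $U'\supset U^g$, with $f^{-1}(\Delta_V)$ compact. A *homotopy* of cutoffs is an equivariant controlled map $U'\times[0,1]\to V$ under which $\Delta_V$ has compact preimage. For a transverse cutoff, put

$$\sigma(f)=\operatorname{Sign}(g;\mathcal A\otimes f^*\beta_V)/\det(1-g|V).$$

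**Step 1: existence.** We first show the following.

$(*)$ *If $C\subset U$ is compact and has no fixed points, there is an equivariant controlled $f:U\to V$, for some $V$, with $f(C)\cap\Delta_V=\emptyset$.*

For $x\in C$, the stabilizer $\Gamma_x$ is a proper subgroup. Choose a character $\chi\ne1$ of $\Gamma$ that is trivial on $\Gamma_x$; then $\chi(g)\ne1$. Choose a controlled function $u$ equal to $1$ at $x$ and to $0$ on the rest of the orbit. The map

$$y\mapsto\sum_{k\in\Gamma}\chi(k)^{-1}u(ky)\in\mathbb C_{\chi(g)}$$

is equivariant and nonzero at $x$. Finitely many such maps, multiplied by a large constant, prove $(*)$.

Apply $(*)$ to the frontier of a relatively compact invariant open neighbourhood of $U^g$. This gives cutoffs on arbitrarily small neighbourhoods.

**Step 2: transversality and homotopy.** Let $b$ range over the vectors in $\mathbb C^r$ with all $\operatorname{Re}b_j>0$. If $f$ is a cutoff, so is the coordinatewise product $e^bf$.

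The equations of a face involve only coordinates of modulus one, and varying $b$ moves each nonzero coordinate in every direction. So $(x,b)\mapsto e^bf(x)$ is transverse. By Sard's theorem, $e^bf$ is transverse for almost every $b$.

Let $f_t$ be a homotopy between transverse cutoffs. We may assume it is stationary for $t\le\frac13$ and for $t\ge\frac23$. Choose a smooth $\eta\ge0$ that is positive exactly on $(\frac14,\frac34)$. The family

$$\mathbf f_b(x,t)=e^{\eta(t)b}f_t(x)$$

is transverse as a map of $(x,t,b)$. Where $\eta>0$ this follows as before, and where $\eta=0$ it holds because $f_0$ and $f_1$ are transverse. Hence $\mathbf f_b$ is a transverse homotopy for almost every $b$. Lemmas 3.2 and 2.1, applied to $p^*\mathcal A\otimes\mathbf f_b^*\beta_V$ with $p$ the projection to $U'$, give $\sigma(f_0)=\sigma(f_1)$.

For any cutoff we may therefore define $\sigma(f)=\sigma(e^bf)$ with $b$ generic. This is a homotopy invariant.

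**Step 3: stabilization.** Let $f:U'\to V$ be a cutoff and $f':U'\to V'$ any equivariant controlled map. Then $(f,tf')$ is a homotopy of cutoffs, and

$$(f,0)^*\beta_{V\oplus V'}=f^*\beta_V\otimes H_{V'}.$$

By Lemma 3.1, the extra factor multiplies both numerator and denominator by $\det(1-g|V')$. Thus

$$\sigma(f,f')=\sigma(f).\tag{3.1}$$

**Step 4: independence.** Let $f_0,f_1$ be cutoffs on $U_0\subset U_1$. Apply $(*)$ to $C=f_1^{-1}(\Delta)\setminus U_0$ to obtain $f'$. The preimage of the polydisc under $(f_1,f')$ then lies in $U_0$. By (3.1),

$$\sigma(f_1)=\sigma(f_1,f')=\sigma\big((f_1,f')|_{U_0}\big)=\sigma\big((f_1,f',f_0)|_{U_0}\big)=\sigma(f_0).$$

By Step 1, any two cutoffs can be compared with a third one on a smaller set. So all cutoffs give the same number $\sigma(g,U)$.

This number has the following properties.

- **Locality.** It depends only on the germ of $(U,\mathcal A)$ along $U^g$.
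- **Additivity.** It is additive over decompositions of $U^g$ into disjoint closed sets, and is zero if $U^g=\emptyset$. To see this, use disjoint neighbourhoods.
- **Normalization.** If $U$ is compact, it equals $\operatorname{Sign}(g;\mathcal A)$, because the map to $V=0$ is a cutoff.
- **Multiplicativity.** $\sigma(g,U_1\times U_2)=\sigma(g,U_1)\sigma(g,U_2)$, using a product of transverse cutoffs.

The first three properties prove Theorem A. ∎

## 4. Proof of Theorem B

Choose a subanalytic Whitney stratification of $X$ for which $\mathcal A$ is constructible. If an ambient smooth map is a submersion on the stratum at $x$, then near $x$ it is controlled for suitable control data [Ma, Prop. 7.1]. The local proof of Lemma 3.2 therefore applies to transverse ambient smooth maps.

**(i)** As in Step 2, $f_a$ is transverse for almost every $a$. Then $\mathcal B=p^*\mathcal A\otimes f_a^*\beta_V$ is hermitian of dimension $2m+1$.

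For each face $e$, the set $\{(x,t):t>0,\ af(x)\in te\}$ is subanalytic in $\mathbb R^N\times\mathbb R$. Hence $j_!\mathcal B$, $Rj_*\mathcal B$ and $\Phi$ are $\mathbb R$-constructible [KS, §8.4]. If $f(x)\neq0$, then $\mathcal B$ vanishes near $(x,0)$. So $\Phi$ is supported on $X^g$.

For large $t$, the map $f_a(\cdot,t)$ takes values in the interior of $\Delta_V$, and there $\mathcal B=p^*\mathcal A\otimes H_V$. Apply Lemma 2.1 on $X\times[0,R]$ with $R$ large. It shows that $\Phi$ is hermitian and that

$$\operatorname{Sign}(g;\Phi)=\det(1-g|V)\operatorname{Sign}(g;\mathcal A).$$

Since $g$ acts trivially on $X^g$, the complex $\Phi$ is the orthogonal sum of the $\Phi_\zeta$. This gives the formula.

**(ii)** The map $(x,\ell)\mapsto\ell(x)$ is a submersion in the variable $\ell$ when $x\notin X^g$. So for almost every $\ell$, zero is a regular value on every stratum of $X\setminus X^g$. Put

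$$X_\pm=\{\pm\ell\ge0\},\quad U_\pm=\{\pm\ell>0\},\quad\mathcal A_\pm=R\Gamma_{X_\pm}\mathcal A,\quad\varphi_\pm=\mathcal A_\pm|_{\{\ell=0\}}.$$

By local triviality at regular points, $\varphi_\pm$ is supported on $X^g$.

Let $k:U_+\to X$ be the inclusion. There are triangles

$$k_!k^*\mathcal A\to\mathcal A_+\to\varphi_+\to,\qquad \varphi_-\to\mathcal A|_{X_+}\to Rk_*k^*\mathcal A\to.\tag{4.1}$$

The second is the restriction to $X_+$ of $\mathcal A_-\to\mathcal A\to Rk_*k^*\mathcal A\to$.

The pairing of $\mathcal A$ induces a pairing

$$\varphi_+\otimes\overline{\varphi_-}=\mathcal A_+\otimes\overline{\mathcal A_-}\to\omega_X[-2m].$$

By Verdier duality, it also pairs $\mathcal A_+$ perfectly with $\mathcal A|_{X_+}$, and $k_!k^*\mathcal A$ perfectly with $Rk_*k^*\mathcal A$. So the two triangles (4.1) are dual, and the pairing of $\varphi_+$ with $\varphi_-$ is perfect. Composing with $g:\varphi_+\cong\varphi_-$ gives a perfect pairing on $\varphi=\varphi_+$. It is hermitian because $g$ is an isometric involution.

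Give $H=H^m(X;\mathcal A)$ the hermitian form $\langle u,gv\rangle$. Its signature is $\operatorname{Sign}(g;\mathcal A)$. The two maps

$$H\xleftarrow{\ \alpha\ }H^m(X;\mathcal A_+)\xrightarrow{\ \alpha'\ }H^m(X;\varphi_+)$$

pull the forms back to the same form. A subspace containing its orthogonal complement has the same signature as the ambient nondegenerate space. It thus suffices to show that both images have this property.

The image of $\alpha$ is the kernel of restriction to $U_-$. Its complement for the untwisted form is the image of $H^m_c(U_-;\mathcal A)$. Its complement for the twisted form is therefore the image of $H_c^m(U_+;\mathcal A)$, which lies in $\operatorname{im}\alpha$.

By duality of the triangles (4.1), the annihilator of $\operatorname{im}\alpha'$ in $H^m(X;\varphi_-)$ is the image of the connecting map from $H^{m-1}(U_+;\mathcal A)$. This map factors through $H^m(X;\mathcal A_-)$. Applying $g$ shows that the orthogonal complement of $\operatorname{im}\alpha'$ lies in $\operatorname{im}\alpha'$. ∎

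## 5. Proof of Theorem C

From now on $\mathcal A=IC$.

**Lemma 5.1 (closing up).** *Let $g$ have finite order on a Witt space $U$, with $U^g$ compact. There are an integer $\nu\ge1$ and a closed Witt $\langle g\rangle$-space $\widehat U$ whose germ along its fixed set consists of $\nu$ oriented copies of the germ of $U$ along $U^g$. In particular, $\operatorname{Sign}(g,\widehat U)=\nu\,\sigma(g,U)$.*

*Proof.* For $\lambda\ne1$ of order $n$, consider the Fermat curve

$$Q_\lambda=\{x^n+y^n+w^n=0\}\subset\mathbb{CP}^2,\qquad g[x:y:w]=[x:y:\lambda w].$$

Its fixed points are the $n$ points with $w=0$. The map

$$\mu=\frac{w\bar x}{|x|^2+|y|^2+|w|^2}:Q_\lambda\to\mathbb C_\lambda$$

is equivariant and has modulus less than $1$. Near $w=0$ it is a positive function times the local coordinate $w/x$. Near $x=0$ it is a positive function times the conjugate of the local coordinate $x/w$. So $\mu$ is a local diffeomorphism at each of its zeros, and it preserves orientation at the fixed points.

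Take a cutoff $f:U'\to V$. Put $Q=\prod_jQ_{\lambda_j}$, with the product map $\mu:Q\to V$. For $a\in\mathbb C^r$ with $0<|a_j|<1$, let

$$\widehat U=\{(u,q)\in U'\times Q:\ f(u)=a\mu(q)\}.$$

This set is invariant and compact. The map $(u,q,a)\mapsto f(u)-a\mu(q)$ is a submersion on strata: its $j$-th coordinate can be varied through $a_j$ if $\mu_j\neq0$, and through $q_j$ otherwise. So for almost every $a$, the set $\widehat U$ is the transverse zero set of a controlled map.

Since $Q$ is smooth, $U'\times Q$ is a Thom–Mather space. Its control data restrict to $\widehat U$, with the same links, so $\widehat U$ is a Witt space.

The fixed set is $U^g\times Q^g$. Near each $U^g\times\{q\}$, projection to $U$ is an equivariant isomorphism onto a neighbourhood of $U^g$. These projections all preserve the preimage orientation. Take $\nu=|Q^g|$. ∎

We use the following facts about the signature operator of a closed even-dimensional Witt $G$-space.

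**(K1)** It defines a class $[D_X]\in K_0^G(X)$ that is independent of the invariant wedge metric, compatible with restriction to closed subgroups, and has equivariant index $\operatorname{Sign}(\cdot,X)$ [BLP, Thm. 4.1, Prop. 5.3].

**(K2)** For invariant open $U$, the pairing of $[D_X]|_U$ with compactly supported equivariant K-theory depends only on the oriented Thom–Mather $G$-space $U$.

Fact (K2) is the standard locality of the class of a Dirac-type operator [HR, §10.8], applied to wedge metrics chosen to agree near the compact support. It is used in the same way in [BLP, proof of Prop. 6.2].

*Proof of Theorem C.* For $x\in\partial U$, the closed subgroup $G_x$ does not contain $g$. So some character of $G$ is trivial on $G_x$ and nontrivial at $g$. It defines an equivariant function on the orbit of $x$, which extends equivariantly to $X$ by Tietze's theorem and averaging. By compactness, we get a complex representation $V$ with $V^g=0$ and a continuous equivariant map $f:X\to V$ with no zero on $\partial U$.

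The Koszul complex $(\Lambda^*V,\,f\wedge\cdot)$ defines a compactly supported class $\kappa(f)\in K^0_G(U)$. Set

$$\chi=\langle\kappa(f),[D_X]|_U\rangle\in R(G),\qquad\psi=\sum_k(-1)^k\Lambda^kV.$$

Then $\psi(h)=\det(1-h|V)$, so $\psi(g)\ne0$.

Let $h$ have finite order, with $\psi(h)\neq0$. Then $f$ vanishes on $X^h$, so $U^h$ is compact. Restrict to $\langle h\rangle$ and put $\tau(h,U)=\chi(h)/\psi(h)$.

Koszul classes are homotopy invariant and compatible with extension by zero. They also satisfy

$$\kappa(f,f')=\kappa(f,0)=\kappa(f)\cdot\sum_k(-1)^k\Lambda^kV'.$$

So $\tau$ satisfies (3.1). Step 4 of §3, with zero sets in place of preimages of polydiscs, shows that $\tau$ is independent of the $\langle h\rangle$-equivariant map and of the neighbourhood of $U^h$. It is additive, it is local by (K2), and it is normalized by (K1). Applying these properties to the space of Lemma 5.1 gives

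$$\nu\,\tau(h,U)=\operatorname{Sign}(h,\widehat U)=\nu\,\sigma(h,U).$$

This proves the first assertion.

Elements of finite order are dense in every compact abelian Lie group. So we may define

$$\sigma(g,U)=\chi(g)/\psi(g)=\lim_{h\to g}\sigma(h,U),$$

with $h$ running over elements of finite order in $\overline{\langle g\rangle}$. This definition makes sense for $g$ in any compact Lie group.

If a compact set has no $g$-fixed points, it has no $h$-fixed points for $h$ near $g$. Hence locality and additivity pass to the limit. So does the global formula, since $\operatorname{Sign}(\cdot,X)$ is continuous. ∎

Theorem A for $Q_\lambda$, together with (2.1), gives $\sigma(\lambda,\mathbb C)=(\lambda+1)/(\lambda-1)$. By multiplicativity and continuity,

$$\sigma\big(\operatorname{diag}(t_1,\dots,t_k),\mathbb C^k\big)=\prod_j\frac{t_j+1}{t_j-1}\qquad(|t_j|=1,\ t_j\ne1).\tag{5.1}$$

## 6. Proof of Theorem D

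Assume first that $\gamma$ has finite order.

### Step 1: the local term is a characteristic number

Let $P_0\to N$ be a smooth principal $K$-bundle over a closed manifold. For a controlled map $c:B\to N$ from a closed controlled Witt space, put

$$s(B,c)=\sigma(\gamma,\ c^*P_0\times_KY).$$

Let $\Omega_*(N)$ be the bordism group of closed oriented controlled Witt spaces mapping to $N$, where bordisms have collared boundaries. By (C1), continuous maps and homotopies to $N$ can be approximated by controlled ones.

The number $s$ is a bordism invariant. Indeed, a cutoff on $P_0\times_KY$ pulls back over a compact bordism, and we may take the pull-back to be constant along the collars. A generic multiple of it is transverse, so Lemmas 3.2 and 2.1 apply. By multiplicativity and normalization,

$$s(B\times W,\ c\circ\mathrm{pr})=s(B,c)\operatorname{Sign}(W).\tag{6.1}$$

The groups $\Omega_*$ form a homology theory by the usual cutting and gluing proof [CF, Si]. That proof requires separating functions, regular level sets and bicollars. The first two come from (C1), (C2) and Sard's theorem.

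For bicollars, let $0$ be a regular value of a controlled function $u$ on $B$. Choose a smooth surjection $\eta:\mathbb R\to\mathbb R$ that vanishes on $[-1,1]$ and has positive derivative elsewhere. Then $\{(x,t):u(x)=\eta(t)\}$ is a controlled Witt space containing $u^{-1}(0)\times(-1,1)$. It is bordant to $B$ over $B$, by deforming $\eta$ linearly to the identity.

By Serre's theorem, framed bordism satisfies $\Omega_*^{fr}(N)\otimes\mathbb Q=H_*(N;\mathbb Q)$. The product map

$$\Omega^{fr}_*(N)\otimes\Omega_*(\mathrm{pt})\otimes\mathbb Q\to\Omega_*(N)\otimes\mathbb Q$$

is a map of homology theories and an isomorphism for a point. It is therefore an isomorphism for $N$. Write

$$[B,c]=\sum_iq_i\,[M_i\times W_i,\ c_i\circ\mathrm{pr}],\tag{6.2}$$

with $q_i\in\mathbb Q$ and each $M_i$ a closed framed manifold.

Recall Thom's rule defining the L-class [GM, Si], in its stable form. Let $v:N\times\mathbb R^k\to S^{j+k}$ be smooth and equal to the base point outside a compact set. It defines a class $[v]\in H^j(N;\mathbb Q)$, and such classes span. Then $\langle c^*[v],L_*(B)\rangle$ is the signature of a generic fibre of $v\circ(c\times\mathrm{id})$.

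This signature is a bordism invariant. On $M_i\times W_i$ it equals $\langle c_i^*[v],[M_i]\rangle\operatorname{Sign}(W_i)$, because a framed manifold of positive dimension has signature zero. So (6.2) gives

$$c_*L_*(B)=\sum_iq_i\operatorname{Sign}(W_i)\,c_{i*}[M_i].\tag{6.3}$$

Define $\rho(P_0)\in H^*(N;\mathbb C)$ by requiring $\langle\rho(P_0),c_*[M]\rangle=s(M,c)$ for framed $M$. Equations (6.1)–(6.3) give

$$s(B,c)=\langle c^*\rho(P_0),L_*(B)\rangle.\tag{6.4}$$

By its definition, $\rho$ is natural under pull-back of $P_0$. Taking for $N$ the quotients of Stiefel manifolds by $K\subset U(k)$, we obtain a universal class $\rho\in\prod_jH^j(BK;\mathbb C)$. Every controlled principal bundle over $B$ has a controlled classifying map to such a quotient, by the usual construction with a partition of unity. Hence (6.4) applies to it.

Restriction from $H^*(BK;\mathbb C)$ to $H^*(BT;\mathbb C)$ is injective. It remains to show that the resulting power series $\rho(x_1,\dots,x_l)$ equals $\phi$.

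### Step 2: a residue calculation

Let $N=\prod_{j=1}^l\mathbb{CP}^{n_j}$ and

$$\mathcal Y=\Big(\prod_jS^{2n_j+1}\times Y\Big)\Big/T,$$

where $T$ acts diagonally. The $j$-th coordinate character of $T$ gives the line bundle $\mathcal O(1)$ on the $j$-th factor, with Chern class $x_j$. Since $L(\mathbb{CP}^n)=(x\coth x)^{n+1}$, equation (6.4) reads

$$\sigma(\gamma,\mathcal Y)=\operatorname{Res}_{x=0}\ \rho(x)\prod_j(\coth x_j)^{n_j+1}.\tag{6.5}$$

Here $\operatorname{Res}$ is the coefficient of $(x_1\cdots x_l)^{-1}$.

We compute the left side in a second way. The torus $T'=\prod_j(S^1)^{n_j+1}$ acts on $\mathcal Y$ by $t[v,y]=[t^{-1}v,y]$, commuting with $\gamma$. Replacing $Y$ by $\widehat Y$ embeds $\mathcal Y$ in a closed Thom–Mather Witt space, since the base is smooth. Theorem C, for the group $\langle\gamma\rangle\times T'$, shows that $\sigma((\gamma,t),\mathcal Y)$ is continuous at $t=1$.

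Take $t=(e^{2a_{jq}})$ of finite order, with the $a_{jq}$ small, imaginary and distinct. The fixed points of $(\gamma,t)$ lie over the coordinate points $p=(p_1,\dots,p_l)$ of $N$. Over the standard affine chart at $p$, the space $\mathcal Y$ is $\mathbb C^{\sum n_j}\times Y$. On the first factor, $(\gamma,t)$ has eigenvalues $e^{2(a_{jp_j}-a_{jq})}$ for $q\neq p_j$. On the second it acts by $\gamma\cdot(e^{2a_{1p_1}},\dots,e^{2a_{lp_l}})$.

Additivity, multiplicativity and (5.1) give

$$\sigma((\gamma,t),\mathcal Y)=\sum_p\phi(a_{1p_1},\dots,a_{lp_l})\prod_j\prod_{q\ne p_j}\coth(a_{jp_j}-a_{jq}).$$

By the residue theorem, this equals

$$\frac1{(2\pi i)^l}\oint\!\cdots\!\oint\phi(z)\prod_{j,q}\coth(z_j-a_{jq})\,dz_1\cdots dz_l,$$

taken over fixed small circles around $0$. Letting $a\to0$, we obtain (6.5) with $\phi$ in place of $\rho$.

The residue of $x^k(\coth x)^{n+1}$ is $0$ for $k>n$ and $1$ for $k=n$. So, as $(n_1,\dots,n_l)$ varies, these residues determine the coefficients of a power series inductively. Hence $\rho=\phi$, which proves the theorem when $\gamma$ has finite order.

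### Step 3: infinite order

The isomorphism $U\cong P\times_KY$ is equivariant for the closure of the group generated by $(g,\gamma)$. Choose elements $(h,\gamma')$ of finite order in this compact abelian group, converging to $(g,\gamma)$. Each $\gamma'$ is central in $K$, and eventually has no fixed point on $\partial Y$. So

$$\sigma(h,U)=\langle\rho_{\gamma',Y}(P),L_*(B)\rangle.$$

Apply Theorem C to the abelian group generated by $T$ and the centre of $K$. It shows that the Taylor coefficients of (1.2) depend continuously on $\gamma'$. In each degree, their limit lies in the image of $H^*(BK;\mathbb C)$, which is a finite-dimensional subspace. Passing to the limit completes the proof. ∎

## 7. Consequences

### Proof of Corollary E

Let $E\to F$ be the normal bundle. Since $E$ is locally a product of $F$ with a Euclidean space, the links of $F$ are links of $X$ and satisfy the Witt condition.

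The transition functions of $E$ and the bundle map $g$ are controlled. Hence so is the eigenbundle decomposition

$$E=E_\pi\oplus\bigoplus_{0<\theta<\pi}E_\theta,$$

in which the $E_\theta$ are complex. The rank of $E_\pi$ is an even number $2k_0$, because $g$ preserves the orientation of $X$.

Suppose first that $E_\pi$ is oriented. This orients $F$. Choosing controlled metrics, we may apply Theorem D with $B=F$ and

$$K=SO(2k_0)\times\prod_\theta U(k_\theta),\qquad\gamma=(-1,(e^{i\theta})_\theta).$$

The fibre $Y$ is the standard representation, viewed as an open hemisphere in a sphere. By (5.1),

$$\phi(x)=\prod_{j=1}^{k_0}\tanh x_j\cdot\prod_\theta\prod_{j=1}^{k_\theta}\coth\big(x_{\theta j}+\tfrac{i\theta}2\big).$$

The first product is $e(E_\pi)L(E_\pi)^{-1}$. This is the asserted formula.

In general, let $\widetilde F\to F$ be the orientation cover of $E_\pi$. Let $\widetilde E\to E$ be the induced cover, with the pulled-back orientation of the total space. We must show that $\sigma(g,\widetilde E)=2\sigma(g,E)$, the left side being understood as a limit if $g$ has infinite order. So we may assume that $g$ has finite order.

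Apply Lemma 5.1 to $E$, and to $\widetilde E$ with the pulled-back cutoff. This gives a double cover $X_2\to X_1$ of closed Witt spaces, with the same $\nu$. Its deck transformation $\delta$ preserves orientation and commutes with $g$. Since $IH^*(X_1)=IH^*(X_2)^\delta$, with forms that agree up to a factor $2$,

$$2\operatorname{Sign}(g,X_1)=\operatorname{Sign}(g,X_2)+\operatorname{Sign}(g\delta,X_2).$$

The map $g\delta$ covers the free involution of $\widetilde F$, so it has no fixed points. The last term therefore vanishes by Theorem A. Dividing by $\nu$ finishes the proof. ∎

### Examples outside the normally non-singular case

Let the circle act on a compact even-dimensional Witt space $W$ with equivariantly collared boundary. Suppose $\partial W$, with its action and orientation, is the boundary of the disc bundle $D(\xi)$ of a controlled hermitian line bundle $\xi$ over a closed Witt space $B'$. The fixed set inside $W$ is arbitrary.

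The circle acts trivially on the intersection cohomology of $\widehat W=W\cup-D(\xi)$, because it is connected. So Theorems C and D give, for $e^{i\theta}\neq1$,

$$\sigma(e^{i\theta},\operatorname{int}W)=\operatorname{Sign}(\widehat W)+\big\langle\coth\big(c_1(\xi)+\tfrac{i\theta}2\big),L_*(B')\big\rangle.$$

This extends the calculation for free circle actions on manifolds in [AS, §7].

For instance, let $Y\subset\mathbb C^3$ be the affine cone over a smooth plane curve $B'$ of degree $d$, with the scalar action. Then $\xi$ has degree $-d$. The space $\widehat W$ is the projective cone, whose middle intersection homology is spanned by the curve at infinity. That curve has self-intersection $d$, so $\operatorname{Sign}(\widehat W)=1$. Hence

$$\sigma(t,Y)=1-d+d\Big(\frac{t+1}{t-1}\Big)^2 .$$

Now suppose a fixed component is a closed Witt space $F$, and has as neighbourhood the bundle of these cones in $\eta^{\oplus3}$, for a controlled line bundle $\eta\to F$. If $g$ acts on the fibres by $e^{i\theta}\neq1$, Theorem D gives

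$$\sigma(g,F)=\Big\langle1-d+d\coth^2\big(c_1(\eta)+\tfrac{i\theta}2\big),\ L_*(F)\Big\rangle.$$

For $d=1$ this is the term in (1.1). For $d\ge2$ the link of the cone is not a sphere, so the theorem of [BLP] does not apply.
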